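\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GF}{{\operatorname{GF}}}
\newcommand{\PG}{{\operatorname{PG}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short proof of the Yan--Zhou theorem on\\ BCH codes supporting $t$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan and Zhou [IEEE IT 68 (2022)] proved that, for $q=2^m$, the words of weight $7$ in the BCH code $\cC_{(q,q+1,4,1)}$ support a $4$-design for odd $m\geqslant 5$ and a $3$-design for even $m\geqslant 4$. For odd $m$ they also proved that the zero sets of the dual words of weight $q-4$ form Alltop's $4$-$(q+1,5,5)$ design. We give a short self-contained proof of these results, including all the indices. It rests on Lagrange interpolation and on the single equation $(x+1+r)(y+1+r)=r^2+r+1$. It needs no weight distribution, no trace criterion for quadratic equations and no enumeration of orbits. The Tang--Ding designs, on which the original proof depends, are obtained along the way.

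\medskip\noindent{\bf MSC}: 05B05, 51E10, 94B15

\medskip\noindent{\bf Keywords}: BCH code, $t$-design, binary sextic, projective line, involution.
\end{abstract}

\section{Introduction}

A $t$-$(v,k,\lambda)$ {\em design} consists of $v$ points and a set of $k$-subsets, called {\em blocks}, such that any $t$ points lie in exactly $\lambda$ blocks. Thus all our designs are simple. The number $\lambda$ is the {\em index}, and a design of index $1$ is a {\em Steiner system} S$(t,k,v)$. For $0\leqslant s\leqslant t$, the number of blocks through $s$ given points is
\begin{equation}\label{lambdas}
\lambda\binom{v-s}{t-s}\Big/\binom{k-s}{t-s}.
\end{equation}
The $k$-subsets that are not blocks form the {\em complementary design}, and the complements of the blocks form the {\em supplementary design}. These are $t$-designs with respective indices
\begin{equation}\label{comp}
\binom{v-t}{k-t}-\lambda\qquad\text{and}\qquad \lambda\binom{v-t}{k}\Big/\binom{v-t}{k-t}.
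\end{equation}

For a linear code $\cC$, let $\cB_k(\cC)$ be the set of supports of its words of weight $k$. When $\cB_k(\cC)$ is the block set of a design on the coordinate positions, these words are said to {\em support} that design. Throughout, $q=2^m$ with $m\geqslant 4$, and $U$ is the group of $(q+1)$-th roots of unity in $\GF(q^2)$. Labelling the $j$-th coordinate by $\beta^j$, where $\beta$ generates $U$, the narrow-sense BCH code of length $q+1$ and designed distance $4$ is
$$\cC=\cC_{(q,q+1,4,1)}=\Big\{(c_u)\in\GF(q)^U:\ \sum_{u\in U}c_uu^i=0\ \text{ for } i=1,2,3\Big\}.$$

Tang and Ding \cite{TD} showed that $\cB_6(\cC)$ is a $4$-design for odd $m$, and so obtained the first infinite family of linear codes supporting $4$-designs. Yan and Zhou \cite{YZ} went on to weight $7$ in $\cC$ and weight $q-4$ in $\cC^\perp$. Their main results are \cite[Theorems 4.7, 4.9 and 5.13]{YZ}, which appear below as Theorems \ref{main1} and \ref{main2}. Their proof starts from a series of lemmas of \cite{TD} on elementary symmetric polynomials over $U$. It counts $7$-sets by case analysis and then matches the count with weight distribution formulas. The link with Alltop's design \cite{Alltop} uses the orbit enumeration of Keranen and Kreher \cite{KK}.

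Later work has clarified the symmetry of these codes. Wang, Wu and Hu \cite{WWH} showed that every $\operatorname{GL}(2,q)$-invariant space of binary forms yields $3$-designs, and Wu and Zhou \cite{WZ} studied the action of $\PGL(2,q)$ on $\cC^\perp$ and the resulting $q$-ary designs. Invariance accounts for strength $3$, but by itself it gives neither strength $4$ nor the indices. The closest recent work is that of Baek and Kim \cite{BK}. They realize $\cC^\perp$ by the polynomials $A(t)+t^4B(t)$ with $\deg A,\deg B\leqslant2$. For odd $m$ they replace $4$ by $2^{(m+1)/2}$ and obtain a second family of codes whose designs have the same parameters. Their proof uses an auxiliary sextic and a Frobenius-twisted involution of its zeros, and they refer to \cite{YZ} for the identification of Alltop's design.

In this paper we prove the theorems of Yan and Zhou directly from the definition of $\cC$, treating both parities of $m$ together. The model by binary forms in Section 2 is known \cite{BK,WWH}. The idea of completing four points by a M\"obius map with nine exceptional points is due to Tang and Ding \cite{TD}, and a count of the same shape occurs in \cite{BK}. Passing from a $4$-design with blocks of size $6$ to the $7$-sets that contain a block is used in \cite{YZ}, and earlier by Bierbrauer and Tran van Trung \cite{BT}. The simplification comes from three steps. A normal form reduces the analysis of the M\"obius map to one equation (Lemma \ref{key}). Interpolation determines the supports of weight $7$ without counting codewords (Lemma \ref{interp}). Finally, moving a double zero to $\infty$ exhibits Alltop's blocks (Lemma \ref{alltop}). Besides (\ref{lambdas}) and (\ref{comp}), we use only basic algebra and the sharp $3$-transitivity of $\PGL(2,q)$ on the projective line.

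Section 2 describes $\cC$ by binary sextics, and Section 3 derives the designs with blocks of size $5$ and $6$. Section 4 treats weight $7$ in $\cC$, and Section 5 treats weight $q-4$ in $\cC^\perp$. Section 6 contains a summary and two remarks.

\section{Preliminaries}

Let $\cP=\PG(1,q)=\GF(q)\cup\{\infty\}$, where $x$ stands for $(x:1)$ and $\infty$ for $(1:0)$. Let $V$ be the $7$-dimensional space of forms of degree $6$ in $X,Y$ over $\GF(q)$. Write $\mu(f)$ for the coefficient of $X^3Y^3$ in $f$, and put $W=\ker\mu$.

\begin{lemma}\label{inv}
Over any field of characteristic $2$, the space of sextic forms without the term $X^3Y^3$ is invariant under invertible linear substitutions.
\end{lemma}

\proof The space consists of the forms $X^4g_1+Y^4g_2$ with $g_1,g_2$ quadratic. Since $(aX+bY)^4=a^4X^4+b^4Y^4$, it is the span of all products $\ell^4g$ with $\ell$ linear and $g$ quadratic. This description is invariant. \qed

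\begin{lemma}\label{model}
The coordinates of $\cC$ can be labelled by $\cP$, and a representative vector can be chosen for each point, so that
$$\cC^\perp=\{(f(x))_{x\in\cP}: f\in W\},$$
where $f(x)$ is the value of $f$ at the representative of $x$.
\end{lemma}

\proof Fix $\theta\in\GF(q^2)\setminus\GF(q)$. For $u\in U$ write $\sqrt u=a_u+b_u\theta$ with $a_u,b_u\in\GF(q)$. The square root permutes $U$, and $U\cap\GF(q)=\{1\}$. Hence the $q+1$ vectors $v_u=(a_u,b_u)$ represent each point of $\cP$ once.

The independent linear forms $L=X+\theta Y$ and $M=X+\theta^qY$ take the values $\sqrt u$ and $1/\sqrt u$ at $v_u$. So $L^{3+i}M^{3-i}$ takes the value $u^i$. Taking $q$-th powers in the definition of $\cC$, we see that $(c_u)\in\GF(q)^U$ lies in $\cC$ if and only if $\sum_u c_uf(v_u)=0$ for the six forms $f=L^{3+i}M^{3-i}$, $i=\pm1,\pm2,\pm3$. By Lemma \ref{inv}, these forms and $W$ have the same span over $\GF(q^2)$. \qed

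\medskip
We keep this labelling from now on. The linear form $\ell_x=X+xY$ vanishes at $x\in\GF(q)$, and $\ell_\infty=Y$ vanishes at $\infty$. For a list $S$ of points, with repetitions allowed, put $f_S=\prod_{x\in S}\ell_x$. We write $(A,x)$ for the list formed by a set $A$ and a further point $x$, and similarly $(E,x,y)$.

Call a list $S$ of six points {\em null} if $\mu(f_S)=0$. Call a $5$-set $A$ {\em flat} if $(A,x)$ is null for every $x\in\cP$. By Lemma \ref{inv}, both properties are preserved by $\PGL(2,q)$. Let $\cH$ be the set of null $6$-subsets of $\cP$, and let $\cF$ be the set of flat $5$-subsets.

We also need a standard double count.

\begin{lemma}\label{count}
In a $t$-$(v,k,\lambda)$ design with $k\leqslant 7\leqslant v$, let $n(B)$ be the number of blocks inside a $7$-set $B$. For every $t$-set $T$,
$$\sum_{B\supseteq T}n(B)=\lambda\binom{v-k}{7-k}\binom7t\Big/\binom kt.$$
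\end{lemma}

\proof A block $A$ contributes to the sum an amount that depends only on $|A\cap T|$. By (\ref{lambdas}) and inclusion-exclusion, the number of blocks with a given value of $|A\cap T|$ does not depend on $T$. So the sum equals its average over all $T$. Each of the $\lambda\binom vt/\binom kt$ blocks lies in $\binom{v-k}{7-k}$ sets $B$, and each $B$ contains $\binom 7t$ sets $T$. Multiply these numbers and divide by $\binom vt$. \qed

\section{$t$-Designs from binary sextics}

The following lemma describes all ways of completing four points to a null list.

\begin{lemma}\label{key}
Every $4$-subset $E$ of $\cP$ is of one of the following two types.
\begin{enumerate}
\item[\rm(I)] There is an involution $\iota$ of $\cP$, with exactly one fixed point and with $\iota(E)\cap E=\emptyset$, such that $(E,x,y)$ is null if and only if $y=\iota(x)$.
\item[\rm(II)] There is a point $z\notin E$ such that $(E,x,y)$ is null if and only if $z\in\{x,y\}$.
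\end{enumerate}
The set $\{\infty,0,1,r\}$ is of type {\rm(II)} if and only if $r^2+r+1=0$, and then $z=1+r$.
\end{lemma}

\proof By $3$-transitivity we may take $E=\{\infty,0,1,r\}$ with $r\neq0,1$. Put $z=1+r$ and $\Delta=r^2+r+1$. We have $f_E=XY(X+Y)(X+rY)$, so for $x,y\in\GF(q)$,
\begin{equation}\label{keyeq}
\mu(f_E\ell_x\ell_y)=xy+z(x+y)+r=(x+z)(y+z)+\Delta.
\end{equation}
Also $\mu(f_E\ell_x\ell_\infty)=x+z$ and $\mu(f_E\ell_\infty^2)=1$. If $\Delta=0$, this is (II).

If $\Delta\ne0$, then $(E,x,y)$ is null exactly when $y=\iota(x)$, where
$$\iota(x)=z+\frac{\Delta}{x+z}.$$
This is an involution, and its only fixed point is $z+\sqrt\Delta$. It sends $\infty,0,1,r$ to $1+r$, $r/(1+r)$, $1/r$, $r^2$. None of these lies in $E$, because $r\ne0,1$. \qed

\medskip
The designs of Tang and Ding \cite{TD} can now be read off.

\begin{theorem}\label{small}
\begin{enumerate}
\item[$(1)$] For odd $m$, every $4$-set is of type {\rm(I)}, the set $\cF$ is empty, and $(\cP,\cH)$ is a $4$-$(q+1,6,\frac{q-8}{2})$ design.
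\item[$(2)$] For even $m$, $(\cP,\cF)$ is an {\rm S}$(3,5,q+1)$ and $(\cP,\cH)$ is a $3$-$(q+1,6,\frac{(q-4)^2}{6})$ design.
\end{enumerate}
\end{theorem}

\proof Let $E$ be of type (I). The members of $\cH$ through $E$ correspond to the $2$-cycles of $\iota$ that avoid $E$. There are $q/2$ such cycles in all of $\cP$, and exactly four meet $E$. So $E$ lies in $(q-8)/2$ members of $\cH$, and it lies in no flat set. A set $E$ of type (II) lies in exactly one flat set, namely $E\cup\{z\}$, and in $q-4$ members of $\cH$.

For odd $m$ the polynomial $r^2+r+1$ has no root in $\GF(q)$, and (1) follows. For even $m$ it has two roots, $\omega$ and $1+\omega$. By $3$-transitivity it suffices to count blocks through $T=\{\infty,0,1\}$. The only flat set through $T$ is $T\cup\{\omega,1+\omega\}$. Summing over the $q-2$ sets $T\cup\{r\}$ counts each member of $\cH$ through $T$ three times, so the number of these members is
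$$\frac13\Big((q-4)\cdot\frac{q-8}2+2(q-4)\Big)=\frac{(q-4)^2}{6}.$$
This proves (2). \qed

\section{BCH codes supporting $3$-designs and $4$-designs}

Let $\cN$ be the set of $7$-subsets of $\cP$ that contain a member of $\cH$.

\begin{lemma}\label{interp}
A $7$-set $B$ belongs to $\cB_7(\cC)$ if and only if $B\notin\cN$.
\end{lemma}

\proof For $b\in B$, the sextic $g_b=f_{B\setminus\{b\}}$ vanishes at every point of $B$ except $b$. Hence the seven forms $g_b$ are a basis of $V$. Let $(c_x)$ be a vector that is zero outside $B$. By Lemma \ref{model}, it lies in $\cC$ if and only if the functional $f\mapsto\sum_{b\in B}c_bf(b)$ on $V$ vanishes on $\ker\mu$, that is, equals $\kappa\mu$ for some $\kappa\in\GF(q)$. Evaluated on the basis, this condition reads
$$c_b=\kappa\,\frac{\mu(g_b)}{g_b(b)}\qquad\text{for all } b\in B.$$
So some codeword has support $B$ if and only if all $\mu(g_b)$ are nonzero. \qed

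\begin{lemma}\label{indicator}
Let $n_6(B)$ and $n_5(B)$ be the numbers of members of $\cH$ and of $\cF$ inside a $7$-set $B$. Then $n_6(B)-n_5(B)$ equals $1$ if $B\in\cN$, and $0$ otherwise.
\end{lemma}

\proof Write $B=A\cup\{x,y\}$ with $|A|=5$. The forms $\ell_x,\ell_y$ span all linear forms, so $A$ is flat if and only if $A\cup\{x\}$ and $A\cup\{y\}$ are both null. Therefore $n_5(B)=\binom{n_6(B)}2$. Any two $5$-subsets of $B$ share at least three points, so $n_5(B)\leqslant1$ by Theorem \ref{small}. Thus $(n_6(B),n_5(B))$ is $(0,0)$, $(1,0)$ or $(2,1)$. \qed

\begin{theorem}\label{main1}
Let $q=2^m$.
\begin{enumerate}
\item[$(1)$] If $m\geqslant5$ is odd, then $\cB_7(\cC_{(q,q+1,4,1)})$ is the block set of a $4$-$(q+1,7,\lambda)$ design with
$$\lambda=\binom{q-3}{3}-\frac{7(q-5)(q-8)}{6}.$$
\item[$(2)$] If $m\geqslant4$ is even, then $\cB_7(\cC_{(q,q+1,4,1)})$ is the block set of a $3$-$(q+1,7,\lambda)$ design with
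$$\lambda=\binom{q-2}{4}-\frac{7(q-4)(q-5)(q-10)}{24}.$$
\end{enumerate}
\end{theorem}

\proof By Lemma \ref{indicator}, a set $T$ lies in $\sum_{B\supseteq T}n_6(B)-\sum_{B\supseteq T}n_5(B)$ members of $\cN$. We evaluate both sums by Lemma \ref{count} and Theorem \ref{small}. For odd $m$ and $|T|=4$ the second sum is zero, and we get
$$\frac{q-8}{2}\,(q-5)\,\frac{35}{15}=\frac{7(q-5)(q-8)}6.$$
For even $m$ and $|T|=3$ we get
$$\frac{(q-4)^2}{6}\,(q-5)\,\frac{35}{20}-\binom{q-4}{2}\frac{35}{10}=\frac{7(q-4)(q-5)(q-10)}{24}.$$
So $(\cP,\cN)$ is a design with this index. By Lemma \ref{interp}, its complementary design has block set $\cB_7(\cC)$, and (\ref{comp}) gives $\lambda$. \qed

\begin{example}
For $q=32$ and $q=64$ we obtain a $4$-$(33,7,2898)$ design and a $3$-$(65,7,502090)$ design, in agreement with the computations reported in {\rm\cite{YZ}}.
\end{example}

\section{Dual codes supporting $4$-designs}

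In this section $m\geqslant5$ is odd. In \cite{YZ} the code $\cC^\perp$ is written as the trace code $\operatorname{Tr}_{q^2/q}(\cC_{\{1,2,3\}})$. Let $\cA$ be the set of complements of the members of $\cB_{q-4}(\cC^\perp)$.

\subsection{The $4$-$(q+1,5,5)$ design}

\begin{lemma}\label{five}
A $5$-set $A$ belongs to $\cA$ if and only if $(A,a)$ is null for some $a\in A$. Moreover, $(\cP,\cA)$ is a $4$-$(q+1,5,5)$ design.
\end{lemma}

\proof A nonzero form in $V$ that vanishes on $A$ is a scalar multiple of $f_A\ell_a$ for some $a\in\cP$. Its zero set is $A$ exactly when $a\in A$. So the first claim follows from Lemma \ref{model}.

Let $E$ be a $4$-set. It is of type (I), so for $y\notin E$ we have $E\cup\{y\}\in\cA$ if and only if $\iota(y)\in E\cup\{y\}$. This means that $y\in\iota(E)$ or that $y$ is the fixed point of $\iota$. Since $\iota$ interchanges the disjoint sets $E$ and $\iota(E)$, these are five distinct points outside $E$. \qed

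\subsection{Identification with Alltop's design}

The blocks of Alltop's design \cite{Alltop} are the $5$-subsets of $\cP$ in the short orbits of $\PGL(2,q)$, that is, those with a nontrivial stabilizer; see \cite[Section 5.3]{YZ}. We use only this definition.

\begin{lemma}\label{alltop}
A $5$-set $A$ belongs to $\cA$ if and only if its stabilizer in $\PGL(2,q)$ is nontrivial.
\end{lemma}

\proof Let $a\in A$. We claim that $(A,a)$ is null if and only if some involution in $\PGL(2,q)$ preserves $A$ and fixes $a$. We may take $a=\infty$ and $A=\{\infty,x_1,x_2,x_3,x_4\}$. Then $\mu(f_A\ell_\infty)=x_1+x_2+x_3+x_4$. This sum vanishes if and only if the $x_i$ split into two pairs with the same sum $d\neq0$, that is, if and only if $A$ is preserved by a translation $x\mapsto x+d$ with $d\ne0$. These translations are exactly the involutions fixing $\infty$, which proves the claim. An involution preserving $A$ must fix a point of $A$. So, by Lemma \ref{five}, $A\in\cA$ if and only if its stabilizer contains an involution.

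A nontrivial stabilizer contains an element of prime order $p$. This element acts nontrivially on $A$, so $p\in\{2,3,5\}$. Since $m$ is odd, $q^2\equiv-1\pmod 5$, and $5$ does not divide the group order $q(q^2-1)$. An element of order $3$ would fix two points of $A$. It would therefore be conjugate to $x\mapsto\omega x$ with $\omega$ of order $3$ in $\GF(q)^*$, which is impossible for odd $m$. Hence $p=2$. \qed

\begin{theorem}\label{main2}
Let $q=2^m$ with $m\geqslant5$ odd. The words of weight $q-4$ in $\cC_{(q,q+1,4,1)}^\perp$ support a $4$-$(q+1,q-4,\binom{q-4}4)$ design, whose supplementary design is isomorphic to Alltop's $4$-$(q+1,5,5)$ design.
\end{theorem}

\proof By Lemmas \ref{five} and \ref{alltop}, the complements of the supports form a $4$-$(q+1,5,5)$ design, and it is Alltop's. By (\ref{comp}), the supports themselves form a $4$-design of index $5\binom{q-3}5/(q-3)=\binom{q-4}4$. \qed

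\section{Summary and concluding remarks}

The proof above shortens that of \cite{YZ} in the following places.
\begin{itemize}
\item Equation (\ref{keyeq}) replaces the lemmas of \cite{TD} on symmetric polynomials and traces.
\item Lemma \ref{interp} replaces the arguments with linear combinations of codewords and the two weight distribution formulas.
\item Lemmas \ref{count} and \ref{indicator} replace the case-by-case counts of $7$-sets.
\item Lemma \ref{alltop} replaces the invariance computation, the permutation character and the orbit enumeration.
\end{itemize}
The two remarks below are not needed for Theorems \ref{main1} and \ref{main2}.

\begin{remark}\rm
Yan and Zhou describe their blocks as subsets of $U$ by means of the elementary symmetric polynomials $\sigma_i$. We check that their block sets are ours. The form $L+uM$ vanishes at $v_u$. So, by Lemma \ref{inv}, a list of six coordinates $u_1,\dots,u_6\in U$ is null if and only if $\sigma_3(u_1,\dots,u_6)=0$, and this condition is invariant under translations of $\GF(q^2)$.

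For a $5$-set $A\subseteq U$ and $a\in A$, it follows that $\sigma_3(A-a)=0$ if and only if $(A,a)$ is null. Thus $\cA$ is the set $\cB^{b}_{\sigma_{5,3},q+1}$ of \cite{YZ}.

For a $7$-set $B\subseteq U$ and $a\in U$, put $\gamma=\sigma_3(B-a)=\sigma_3+\sigma_2a+\sigma_1a^2+a^3$, where $\sigma_i=\sigma_i(B)$. As in the proof of \cite[Lemma 3.7]{YZ}, the relations $\sigma_i^q=\sigma_{7-i}/\sigma_7$ give $\prod_{u\in B}(a+u)=a^4\gamma+\sigma_7a^3\gamma^q$. So $\gamma=0$ forces $a\in B$. For $a\in B$, we have $\gamma=0$ if and only if $B\setminus\{a\}$ is null. Thus $\cN$ is the set $\cB^{u}_{\sigma_{7,3},q+1}$ of \cite{YZ}.
\end{remark}

\begin{remark}\rm
Problem 4.12 of \cite{YZ} asks about weights $k>7$ in $\cC$. For these weights every $k$-set is a support, as Baek and Kim \cite{BK} also found for their codes. For $k=q+1$ take the all-one word. For $8\leqslant k\leqslant q$, Lemmas \ref{inv} and \ref{model} allow us to move the given $k$-set $B$ into $\GF(q)$ and to use the representatives $(b,1)$, since this only permutes and rescales coordinates. Put $c_b=\prod_{a\in B\setminus\{b\}}(b-a)^{-1}$. By Lagrange interpolation, $\sum_{b\in B}c_bg(b)=0$ for every polynomial $g$ of degree at most $k-2$. As $k-2\geqslant6$, this gives a codeword with support $B$.
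\end{remark}

Our argument depends on the forms having degree $6$, so it does not cover the second family of \cite{BK}. It would be interesting to find an equally short proof for that family.

\begin{thebibliography}{9}

\bibitem{Alltop} W. O. Alltop, An infinite class of $4$-designs, J. Combin. Theory 6 (1969) 320--322.

\bibitem{BK} J.-H. Baek and J.-L. Kim, A second infinite family of near-MDS codes holding $4$-designs, arXiv:2611.39596, 2026.

\bibitem{BT} J. Bierbrauer and Tran van Trung, Shadow and shade of designs $4$-$(2^f+1,6,10)$, manuscript.

\bibitem{KK} M. S. Keranen and D. L. Kreher, $3$-designs of PSL$(2,2^n)$ with block sizes $4$ and $5$, J. Combin. Des. 12 (2004) 103--111.

\bibitem{TD} C. Tang and C. Ding, An infinite family of linear codes supporting $4$-designs, IEEE Trans. Inf. Theory 67 (2021) 244--254.

\bibitem{WWH} L. Wang, H. Wu and S. Hu, $3$-Designs from $\mathrm{GL}_2(\mathbb F_q)$-invariant subspaces of $\mathbb F_q[X,Y]_k$, arXiv:2604.21183, 2026.

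\bibitem{WZ} X. Wu and J. Zhou, Research on linear codes holding $q$-ary $t$-designs, arXiv:2603.12761, 2026.

\bibitem{YZ} Q. Yan and J. Zhou, Infinite families of linear codes supporting more $t$-designs, IEEE Trans. Inf. Theory 68 (2022); arXiv:2106.10903. Statement numbers refer to the arXiv version of June 2021.

\end{thebibliography}

\end{document}
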